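# A short proof of the stochastic quantization of the regularized Yukawa₂ model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Albeverio, Borasi, De Vecchi and Gubinelli proved that the Schwinger functions of the weakly coupled Yukawa₂ model with an ultraviolet cut-off are the moments of a stationary Grassmann Langevin dynamics, and that they have an infinite volume limit. We give a short, self-contained proof of their theorem. The Gibbs moments and the dynamical moments are interpolated with the free ones along the fictitious time. The two interpolations obey the same linear equation, and one estimate shows that they coincide. No Itô formula, finite dimensional approximation, periodization or weighted space is needed.

# 1 Introduction

A Euclidean theory of fermions is specified by its Schwinger functions

$$\frac{\omega\big(\psi(f_1)\cdots\psi(f_k)\,e^{gV(\psi)}\big)}{\omega\big(e^{gV(\psi)}\big)},\tag{1}$$

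where $\psi$ is an anticommuting Gaussian field, $V$ an even potential and $g$ a coupling constant. Osterwalder and Schrader [13] showed that $\psi$ can be realized by bounded operators, with $\omega$ a state on a $C^*$-algebra. Stochastic quantization, in the sense of Parisi and Wu [14], seeks to obtain (1) from the stationary solution $\Psi$ of a Langevin equation in an extra time variable.

For the regularized Yukawa₂ model this was achieved in Theorem 60 of [1], whose arXiv numbering we use throughout. Solving the equation takes only a contraction argument. The difficulty is to show that $\Psi_t$ has the moments (1). In [1] this is first done in finite dimensions, through an Itô formula, a Fokker–Planck criterion and convergence to equilibrium. The result is then carried to the plane by a Galerkin limit on a torus and a large torus limit in weighted Besov spaces.

We identify the moments directly in the plane. Let $X$ be the stationary solution of the free equation. There are two ways to make $X$ feel the interaction up to a time $s$: weight the state by $e^{gV(X_s)}$, or let the nonlinear drift act until time $s$. For an observable supported after $s$, differentiating in $s$ has the same effect in both cases, namely one field is replaced by the propagated drift. Both constructions reduce to the free one as $s\to-\infty$. Their difference therefore solves a homogeneous linear equation, and at small coupling it must vanish. The infinite volume limit then follows by dominated convergence.

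As in [1], the coupling is small and the ultraviolet cut-off stays fixed.

**Structure of the paper.** Section 2 contains the notation and a Gaussian interpolation formula. In Section 3 we solve the stationary equation and compute the law of its solution. Section 4 defines the Yukawa₂ model and proves the main result, Theorem 6. The elementary estimates on the noise are left to Section 4.3.

## 1.1 Relations with previous works

**Stochastic quantization of fermions.** The operator setting, the equation and its solution by contraction are those of [1]. So is the observation that the partition function cannot vanish (Remark 41 there). We reprove everything we use. Earlier rigorous treatments, based on cluster expansions, are [11, 15]. Efremov [8] derives Dyson–Schwinger equations for a solution which is assumed to exist.

Later work is aimed at ultraviolet singularities. De Vecchi, Fresta and Gubinelli [7] construct subcritical models through a forward-backward equation in the scale parameter. Weak solutions of a singular Langevin equation on the torus are obtained in [6], and local solutions of a singular Yukawa dynamics in [5].

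**Interpolation arguments.** For bosons, the agreement of the two quantizations order by order in perturbation theory is classical [9, 10]. The work closest in method to ours is by Benedetti, Chevyrev and Gurau [3]. For scalar fields, at the level of formal series and formal path integrals, they recover the Langevin dynamics by iterated Taylor interpolations in the fictitious time, indexed by forests. Lemma 2 below is a fermionic version of one such step. Interpolating a covariance is itself a standard tool of constructive field theory [4, 12], and the weight in the proof of Theorem 4 is a majorant in the tradition of Cauchy (compare [4] and Appendix C of [1]).

What we add is to match that step with a Duhamel interpolation of the solution, on observables depending on several times. This gives a closed equation, which is estimated once and never expanded.

# 2 Grassmann Gaussian processes

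## 2.1 Fields and potentials

Let $\mathcal A$ be a unital $C^*$-algebra with a state $\omega$. Put $E=\mathbb R^2\times\{1,2,3,4\}$, with points $z=(x,a)$, $z'=(y,b)$, and let $dz$ be Lebesgue measure times counting measure. A *field* is a bounded continuous map $E\to\mathcal A$, and a *process* is a bounded continuous map $\mathbb R\times E\to\mathcal A$. Both carry the supremum norm $\|\cdot\|$. Integrals in $\mathcal A$ are Bochner integrals.

**Definition 1.** *A family of elements of $\mathcal A$ is Grassmann Gaussian if its members anticommute and satisfy Wick's rule*

$$\omega(\xi_1\cdots\xi_n)=\operatorname{Pf}\big(\omega(\xi_i\xi_j)\big)_{i,j\leqslant n},$$

*where the Pfaffian is zero for odd $n$.*

Fix $m>0$ and a $4\times4$ matrix $q$ of bounded, continuous, integrable functions on $\mathbb R^2$. Set $\|q\|_1=\sum_{a,b}\|q_{ab}\|_{L^1}$ and

$$P_\tau=e^{\tau(\Delta-m^2)},\qquad \Gamma_\tau(z,z')=(P_\tau q_{ab})(x-y),\qquad (\Gamma_\tau\phi)(z)=\int\Gamma_\tau(z,z')\phi(z')\,dz'.$$

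The kernel $\Gamma_\tau$ is continuous in all variables for $\tau>0$, and

$$|\Gamma_\tau(z,z')|\lesssim e^{-m^2\tau},\qquad\int|\Gamma_\tau(z,z')|\,dz'\leqslant\|q\|_1e^{-m^2\tau}.$$

In Sections 2 and 3, $X$ is a Grassmann Gaussian process with

$$\omega\big(X_t(z)X_s(z')\big)=\int_{t-s}^\infty\Gamma_\tau(z,z')\,d\tau,\qquad t\geqslant s.\tag{2}$$

We write $L=\|X\|$. Section 4 supplies such a process.

Let $\mathcal G\geqslant0$ be the Green's function of $m_b^2-\Delta$, with $m_b>0$. It is even and has integral $m_b^{-2}$. Fix $H>0$, and call *cut-off* any continuous function $h$ on $\mathbb R^2$ with $|h|\leqslant H$. For a field $\phi$ put

$$\rho=\phi_1\phi_3+\phi_2\phi_4,\qquad J\phi=(\phi_3,\phi_4,-\phi_1,-\phi_2),\qquad N_h(\phi)=2h\,\big(\mathcal G*(h\rho)\big)\,J\phi.$$

The only estimate we need on $N_h$ is immediate from these formulas. There are complex measures $\mu_{\tau,z}$ on $E^3$, independent of $\phi$, such that

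$$(\Gamma_\tau N_h(\phi))(z)=\int\phi(w_1)\phi(w_2)\phi(w_3)\,\mu_{\tau,z}(dw),\qquad|\mu_{\tau,z}|(E^3)\leqslant Mm^2e^{-m^2\tau},\tag{3}$$

where $M=4H^2\|q\|_1/(m^2m_b^2)$.

When $h$ has compact support we also define

$$V_h(\phi)=\iint h(x)\rho(x)\,\mathcal G(x-y)\,h(y)\rho(y)\,dx\,dy,$$

which is an integral of quartic monomials against a finite measure. For a bounded continuous function $k$ on $E$, let $\partial_k$ be the left derivative,

$$\partial_k\big[\phi(w_1)\cdots\phi(w_p)\big]=\sum_{j=1}^p(-1)^{j-1}k(w_j)\,\phi(w_1)\cdots\widehat{\phi(w_j)}\cdots\phi(w_p),$$

extended to integrals of monomials. On anticommuting fields, even elements are central and $\partial_k\rho=k\cdot J\phi$. The Leibniz rule then gives

$$\partial_k\big[V_h^\ell\big](\phi)=\ell\,\Big(\int k(z)\,N_h(\phi)(z)\,dz\Big)\,V_h(\phi)^{\ell-1}.\tag{4}$$

## 2.2 An interpolation formula

A *monomial after time $s$* is an expression

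$$G(\phi)=\phi_{t_1}(z_1)\cdots\phi_{t_n}(z_n),\qquad n\geqslant0,\quad t_1,\dots,t_n\geqslant s.$$

For $u<s$ we define

$$(\mathcal I_uG)(\phi)=\sum_{i=1}^n\phi_{t_1}(z_1)\cdots\big(\Gamma_{t_i-u}N_h(\phi_u)\big)(z_i)\cdots\phi_{t_n}(z_n),\tag{5}$$

where the $i$-th factor of $G$ has been replaced. By (3), $\mathcal I_uG$ is a sum of integrals of monomials after time $u$.

**Lemma 2.** *Let $h$ be a compactly supported cut-off, $g\in\mathbb C$ and $W_u=e^{gV_h(X_u)}$. Then $Z=\omega(W_u)$ does not depend on $u$, and for every monomial $G$ after time $s$,*

$$\omega\big(G(X)W_s\big)=Z\,\omega(G(X))+g\int_{-\infty}^s\omega\big((\mathcal I_uG)(X)\,W_u\big)\,du.\tag{6}$$

**Proof.** First take $U(\phi)=\phi(w_1)\cdots\phi(w_p)$ and consider the Pfaffian $\omega(G(X)U(X_u))$ for $u\leqslant s$. By (2), the only entries which depend on $u$ are those pairing $G$ with $U$, namely $\int_{t_i-u}^\infty\Gamma_\tau(z_i,w_j)\,d\tau$. They tend to $0$ as $u\to-\infty$, so the Pfaffian tends to $\omega(G(X))\,\omega(U(X_0))$. Their derivatives in $u$ are $\Gamma_{t_i-u}(z_i,w_j)$.

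The derivative of a Pfaffian with respect to the entry $(i,n+j)$ is $(-1)^{n-i}(-1)^{j-1}$ times the Pfaffian with these two indices deleted. Let $G_i$ be $G$ without its $i$-th factor, and let $k_i=\Gamma_{t_i-u}(z_i,\cdot)$. Summing over $j$ gives

$$\frac{d}{du}\,\omega\big(G(X)U(X_u)\big)=\sum_{i=1}^n(-1)^{n-i}\,\omega\big(G_i(X)\,(\partial_{k_i}U)(X_u)\big).$$

Since $X$ and $\Gamma$ are bounded, this formula and the limit at $-\infty$ can be integrated in $w$ against a finite measure. Hence they hold for $U=V_h^\ell$.

In that case (4) gives $(\partial_{k_i}U)(X_u)=\ell\,(\Gamma_{t_i-u}N_h(X_u))(z_i)\,V_h(X_u)^{\ell-1}$. The factor $(\Gamma_{t_i-u}N_h(X_u))(z_i)$ is odd, so moving it to the $i$-th place cancels the sign $(-1)^{n-i}$. Thus

$$\frac{d}{du}\,\omega\big(G(X)V_h(X_u)^\ell\big)=\ell\,\omega\big((\mathcal I_uG)(X)\,V_h(X_u)^{\ell-1}\big).$$

Integrate over $(-\infty,s)$, multiply by $g^\ell/\ell!$ and sum over $\ell$. The sum commutes with the integral, because $\sup_u\|V_h(X_u)\|<\infty$ and $\|(\mathcal I_uG)(X)\|\lesssim e^{-m^2(s-u)}$. This gives (6) with $Z=\omega(W_0)$. The case $n=0$ shows that $\omega(W_s)=Z$ for all $s$. $\square$

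# 3 The stationary equation

We study the equation

$$\Psi_t=X_t+g\int_{-\infty}^t\Gamma_{t-u}N_h(\Psi_u)\,du,\qquad t\in\mathbb R.\tag{7}$$

Throughout this section $K>0$ and $g\in\mathbb C$ satisfy

$$K\geqslant2L,\qquad 8|g|MK^2<1.\tag{8}$$

## 3.1 Existence and uniqueness

**Lemma 3.** *For every cut-off $h$ there is exactly one process $\Psi^h$ with $\|\Psi^h\|\leqslant K$ which solves (7). Its values anticommute with each other and with those of $X$. If a sequence of cut-offs $h_n$ converges pointwise to a cut-off $h$, then $\Psi^{h_n}_t(z)\to\Psi^h_t(z)$ in $\mathcal A$ for all $t$ and $z$.*

**Proof.** Let $T_h\Psi$ be the right-hand side of (7). Convolutions with integrable kernels preserve bounded continuous functions, so $T_h$ maps processes to processes. On the ball of radius $K$, (3) and (8) give

$$\|T_h\Psi\|\leqslant L+|g|MK^3\leqslant K,\qquad\|T_h\Psi-T_h\Psi'\|\leqslant3|g|MK^2\|\Psi-\Psi'\|\leqslant\tfrac12\|\Psi-\Psi'\|.$$

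Hence $T_h$ has a unique fixed point $\Psi^h$ in this ball, and $\|\Psi^h-T_h^\ell0\|\leqslant2^{-\ell}K$ for all $\ell$ and $h$.

The iterates $T_h^\ell0$, and therefore $\Psi^h$, take values in the closed span of the odd products of values of $X$. Any two elements of this space anticommute.

Finally, induction on $\ell$ and dominated convergence show that $T_{h_n}^\ell0\to T_h^\ell0$ pointwise on $\mathbb R\times E$. The error bound $2^{-\ell}K$ is uniform in $n$, so the last claim follows. $\square$

## 3.2 The law of the solution

**Theorem 4.** *Let $h$ be a compactly supported cut-off. Then $Z=\omega(e^{gV_h(X_0)})\neq0$, and for all $t\in\mathbb R$ and $z_1,\dots,z_n\in E$,*

$$\omega\big(X_t(z_1)\cdots X_t(z_n)\,e^{gV_h(X_t)}\big)=Z\,\omega\big(\Psi^h_t(z_1)\cdots\Psi^h_t(z_n)\big).\tag{9}$$

**Proof.** Write $\Psi=\Psi^h$ and switch off the drift at time $s$, that is, set

$$Y^s_t=X_t+g\int_{-\infty}^s\Gamma_{t-u}N_h(\Psi_u)\,du,\qquad t\geqslant s.$$

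Then $Y^s_s=\Psi_s$, $\|Y^s_t\|\leqslant L+|g|MK^3\leqslant K$, and $Y^s_t\to X_t$ as $s\to-\infty$. Moreover, for $u<t$,

$$\frac{d}{du}Y^u_t(z)=g\,\big(\Gamma_{t-u}N_h(Y^u_u)\big)(z).$$

For a monomial $G$ after time $s$, the ordinary product rule in $\mathcal A$ therefore gives

$$G(Y^s)=G(X)+g\int_{-\infty}^s(\mathcal I_uG)(Y^u)\,du.\tag{10}$$

Define

$$R_s(G)=\omega\big(G(X)W_s\big)-Z\,\omega\big(G(Y^s)\big),$$

and extend $R_s$ linearly to integrals of monomials. Apply $Z\omega$ to (10) and subtract the result from (6). The free terms cancel, and we obtain

$$R_s(G)=g\int_{-\infty}^sR_u(\mathcal I_uG)\,du.\tag{11}$$

We claim that this forces $R=0$. Put $r(\tau)=K(1+e^{-m^2\tau})$, and let $\kappa\geqslant0$ be the least constant such that

$$|R_s(G)|\leqslant\kappa\prod_{i=1}^nr(t_i-s)\tag{12}$$

for all $s$ and all monomials $G$ after time $s$, of any degree $n$. This constant is finite, since $r\geqslant K$ and $|R_s(G)|\leqslant2K^n\sup_u\|W_u\|$.

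In the $i$-th term of $\mathcal I_uG$, the factor at time $t_i$ is replaced by three factors at time $u$. Each of these has weight $r(0)=2K$. By (3) and (12),

$$|R_u(\mathcal I_uG)|\leqslant\kappa\sum_{i=1}^nMm^2e^{-m^2(t_i-u)}\,(2K)^3\prod_{j\neq i}r(t_j-u)=8\kappa MK^2\,\frac{d}{du}\prod_{j=1}^nr(t_j-u).$$

Inserting this in (11) gives

$$|R_s(G)|\leqslant8|g|MK^2\,\kappa\prod_{j=1}^nr(t_j-s).$$

By minimality, $\kappa\leqslant8|g|MK^2\kappa$, and so $\kappa=0$ by (8). Taking $t_1=\dots=t_n=s=t$ yields (9).

Suppose that $Z=0$. By (9), the continuous functional $\omega(\,\cdot\,W_t)$ then vanishes on the closed unital algebra generated by the values of $X_t$. This algebra contains $e^{-gV_h(X_t)}=W_t^{-1}$, which contradicts $\omega(1)=1$. $\square$

# 4 The Yukawa₂ model

## 4.1 Definition of the model

From now on $m$ is the fermion mass and $m_b$ the boson mass. Let $\mathcal D=\sigma_1\partial_1+\sigma_2\partial_2+m$, where $\sigma_1,\sigma_2$ are the first two Pauli matrices. Let $\langle\cdot,\cdot\rangle$ be the bilinear $L^2$ pairing and $\mathcal D^{\mathsf T}$ the corresponding transpose. The first order operator

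$$C_f=\begin{pmatrix}0&\mathcal D\\-\mathcal D^{\mathsf T}&0\end{pmatrix}$$

acts on $\mathbb C^4$-valued functions and is antisymmetric.

Let $(\Delta_j)_{j\geqslant-1}$ be the Littlewood–Paley blocks. The space $\mathcal C^\gamma$ of scalar or $\mathcal A$-valued functions has norm $\sup_j2^{j\gamma}\|\Delta_j\phi\|$. For $\gamma>0$ this norm controls the supremum norm. Fix

$$\gamma>0,\qquad\alpha>\gamma+\tfrac12,\qquad\mathfrak a\in B^\alpha_{1,\infty}(\mathbb R^2)\cap\mathcal C^\alpha(\mathbb R^2),\qquad\varepsilon>0.$$

The condition on $\mathfrak a$ means that $\|\Delta_j\mathfrak a\|_{L^1}+\|\Delta_j\mathfrak a\|_{L^\infty}\lesssim2^{-j\alpha}$. Put $\mathfrak a_\varepsilon=\varepsilon^{-2}\mathfrak a(\cdot/\varepsilon)$ and $\check{\mathfrak a}_\varepsilon=\mathfrak a_\varepsilon(-\,\cdot)$. For $z=(x,a)$, put $\mathfrak a_z=\mathfrak a_\varepsilon(\cdot-x)e_a$, where $(e_a)$ is the standard basis of $\mathbb C^4$.

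The regularized free fermion field $\psi$ is a Grassmann Gaussian field with

$$\omega\big(\psi(z)\psi(z')\big)=\big\langle\mathfrak a_z,(m^2-\Delta)^{-1}C_f\,\mathfrak a_{z'}\big\rangle.\tag{13}$$

We write $\psi(f)=\int\psi(z)f(z)\,dz$. For a compactly supported cut-off $h$, the Schwinger functions of the model with the boson integrated out are, as in equation (69) of [1],

$$S^h(f_1,\dots,f_k)=\frac{\omega\big(\psi(f_1)\cdots\psi(f_k)\,e^{\lambda^2V_h(\psi)}\big)}{\omega\big(e^{\lambda^2V_h(\psi)}\big)}.\tag{14}$$

Expanding the exponential shows that they depend only on the covariance (13), and not on the realization of $\psi$.

## 4.2 Stochastic quantization

Let $\mathfrak h=L^2(\mathbb R;H^{1/2}(\mathbb R^2;\mathbb C^4))$. The noise is any bounded linear map $\Xi:\mathfrak h\to\mathcal A$ whose values form a Grassmann Gaussian family with

$$\omega\big(\Xi(f)\Xi(f')\big)=2\int_{\mathbb R}\langle f_u,C_ff'_u\rangle\,du.\tag{15}$$

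Its construction is recalled in Section 4.3. Set

$$q=C_f(\mathfrak a_\varepsilon*\check{\mathfrak a}_\varepsilon),\qquad X_t(z)=\Xi\big(u\mapsto\mathbb 1_{u\leqslant t}\,P_{t-u}\mathfrak a_z\big),$$

where each entry of $C_f$ acts on the scalar function $\mathfrak a_\varepsilon*\check{\mathfrak a}_\varepsilon$. The stochastic quantization equation is

$$d\Psi_t=\big((\Delta-m^2)\Psi_t+\lambda^2\,q*N_h(\Psi_t)\big)\,dt+dB_t,\tag{16}$$

with $B_t(z)-B_s(z)=\Xi(\mathbb 1_{(s,t]}\otimes\mathfrak a_z)$. As in equation (72) of [1], a *stationary solution* is a bounded continuous map $\Psi:\mathbb R\to\mathcal C^\gamma$ which solves the mild form of (16) on the whole time axis. That mild form is (7) with $g=\lambda^2$.

The next lemma, proved in Section 4.3, places us in the setting of Sections 2 and 3 and so defines the constants $L$ and $M$.

**Lemma 5.** *Let $\beta=\alpha-\frac12$. The entries of $q$ are bounded, continuous and integrable, and $\|\Delta_jq\|_1\lesssim2^{-2j\beta}$. Moreover $X$ is a uniformly continuous Grassmann Gaussian process with covariance (2), and $\sup_t\|\Delta_jX_t\|\lesssim2^{-j\beta}$.*

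**Theorem 6.** *Let $H>0$, $K\geqslant2L$ and $8\lambda^2MK^2<1$, with $\lambda\in\mathbb R$. The following hold for all $t\in\mathbb R$, $k\geqslant1$ and $f_1,\dots,f_k\in L^1(\mathbb R^2;\mathbb C^4)$.*

*i. For every continuous $h$ with $|h|\leqslant H$, equation (16) has exactly one stationary solution $\Psi^h$ with $\|\Psi^h\|\leqslant K$. Its values anticommute, and $\sup_t\|\Psi^h_t\|_{\mathcal C^\gamma}$ is bounded uniformly in $h$ and $\lambda$.*

*ii. If in addition $h$ has compact support, the denominator in (14) is nonzero and*

$$S^h(f_1,\dots,f_k)=\omega\big(\Psi^h_t(f_1)\cdots\Psi^h_t(f_k)\big).$$

*iii. Let $h_n$ be continuous and compactly supported, with $|h_n|\leqslant H$ and $h_n\to1$ pointwise. Let $\Psi^1$ be the solution for $h\equiv1$. Then*

$$\lim_{n\to\infty}S^{h_n}(f_1,\dots,f_k)=\omega\big(\Psi^1_t(f_1)\cdots\Psi^1_t(f_k)\big).$$

**Proof.** *i.* Every stationary solution is a process, so Lemma 3 gives uniqueness. It also gives a process $\Psi^h$ with anticommuting values which solves (7), and it remains to check its regularity.

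Letting $\Delta_j$ act on $q$ in (7) and using Lemma 5, we get

$$\|\Delta_j\Psi^h_t\|\lesssim\|\Delta_jX_t\|+\lambda^2H^2K^3\|\Delta_jq\|_1\lesssim2^{-j\beta},$$

uniformly in $t$, $h$ and $\lambda$. Since $\beta>\gamma$, this is the required bound in $\mathcal C^\gamma$.

The integral in (7) is the space-time convolution of a bounded function with an integrable kernel, so it is uniformly continuous. The same is then true of $\Psi^h$. Continuity in $\mathcal C^\gamma$ follows from

$$\|\Psi^h_t-\Psi^h_s\|_{\mathcal C^\gamma}\lesssim\sup_j2^{j\gamma}\min\big(2^{-j\beta},\|\Psi^h_t-\Psi^h_s\|\big)\leqslant\|\Psi^h_t-\Psi^h_s\|^{1-\gamma/\beta}.$$

*ii.* We have $\Gamma_\tau(z,z')=\langle\mathfrak a_z,P_\tau C_f\mathfrak a_{z'}\rangle$ and $\int_0^\infty P_\tau\,d\tau=(m^2-\Delta)^{-1}$. So (2) at equal times is (13), and we may take $\psi=X_t$ in (14). Now integrate (9) against $f_1\otimes\dots\otimes f_k$ and divide by $Z$.

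*iii.* By Lemma 3 and dominated convergence, $\Psi^{h_n}_t(f_i)\to\Psi^1_t(f_i)$ in $\mathcal A$. Apply *ii* to each $h_n$ and let $n\to\infty$. $\square$

**Remark 7.** Theorem 6 contains Theorem 60 of [1], which assumes more regularity of $h$, $h_n$ and $f_i$. Two qualifications are tacit in that statement but explicit in the results from which it is derived. We have written them out and claim nothing without them.

- Uniqueness holds within a ball (Definition 36 and Lemma 64 of [1]).
- The cut-offs $h_n$ are uniformly bounded, and the admissible $\lambda$ depends on the bound (Remark 67 and Lemma 73 of [1]).

In [1] both bounds are in $\mathcal C^\gamma$. Here the supremum norm suffices, and the radius $K$ may be taken of order $1/|\lambda|$.

**Remark 8.** The numerical constants in (15) and (16) are those which match (13) and (14). The equation printed in [1] has half our noise covariance and a quarter of our nonlinear drift. With those constants the free stationary covariance is one half of (13), which is why we adjusted them.

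The printed equation is nevertheless covered. The proof uses only that $C_f$ is an antisymmetric first order operator with constant coefficients, so we may replace $C_f$ by $C_f/2$ and $\lambda^2$ by $\lambda^2/2$ throughout. Our $\mathfrak a_\varepsilon*\check{\mathfrak a}_\varepsilon$ is written $\mathfrak a_\varepsilon*\mathfrak a_\varepsilon$ in [1], which is the same for even $\mathfrak a$. The $H^{1/2}$ norm in $\mathfrak h$ is the one used in the proof of Lemma 62 there.

## 4.3 Some auxiliary results

**Construction of the noise.** We follow Osterwalder and Schrader [13]. The right-hand side of (15) is a bounded antisymmetric bilinear form on $\mathfrak h$. It therefore equals $(Qf,f')_{\mathfrak h}$ for a bounded antilinear map $Q$, the scalar product being linear in its second argument.

On the antisymmetric Fock space over $\mathfrak h$, let $c^*(f)$ and $c(f)$ be the creation and annihilation operators, and let $\omega$ be the vacuum state. Set $\Xi(f)=c^*(f)+c(Qf)$. Then $\|\Xi(f)\|\leqslant(1+\|Q\|)\|f\|_{\mathfrak h}$ and

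$$\Xi(f)\Xi(f')+\Xi(f')\Xi(f)=(Qf,f')_{\mathfrak h}+(Qf',f)_{\mathfrak h}=0.$$

Moving annihilation operators to the right gives Wick's rule with covariance (15).

**Proof of Lemma 5.** By assumption $\|\Delta_j\mathfrak a_\varepsilon\|_{L^p}\lesssim2^{-j\alpha}$ for $p=1$ and $p=\infty$, hence also for $p=2$. We use Bernstein's inequality $\|\nabla\Delta_jf\|_{L^p}\lesssim2^j\|\Delta_jf\|_{L^p}$ (see [2], Lemma 2.1). Since

$$\Delta_jq=\sum_{|i-j|\leqslant1}(C_f\Delta_j\mathfrak a_\varepsilon)*\Delta_i\check{\mathfrak a}_\varepsilon,$$

Young's inequality gives $\|\Delta_jq_{ab}\|_{L^p}\lesssim2^{j(1-2\alpha)}=2^{-2j\beta}$ for $p=1,\infty$. These bounds are summable in $j$, which proves the claims on $q$.

Next, Plancherel's theorem gives $\|\Delta_j\mathfrak a_\varepsilon\|_{H^{1/2}}\lesssim2^{-j\beta}$, so $\mathfrak a_\varepsilon\in H^{1/2}$. The operator $P_\tau$ has norm at most $e^{-m^2\tau}$ on $H^{1/2}$. As $\Xi$ is bounded,

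$$\|X_t\|\lesssim\|\mathfrak a_\varepsilon\|_{H^{1/2}},\qquad\|\Delta_jX_t\|\lesssim\|\Delta_j\mathfrak a_\varepsilon\|_{H^{1/2}}\lesssim2^{-j\beta}.$$

Each component of $X$ is obtained by applying $\Xi$ to the space-time translates of one fixed element of $\mathfrak h$. Translations are isometric and strongly continuous on $\mathfrak h$, so $X$ is uniformly continuous. It is Grassmann Gaussian because $\Xi$ is.

Finally, $P_\tau$ is symmetric and commutes with $C_f$. For $t\geqslant s$, (15) therefore gives

$$\omega\big(X_t(z)X_s(z')\big)=2\int_{-\infty}^s\big\langle\mathfrak a_z,P_{t+s-2u}C_f\,\mathfrak a_{z'}\big\rangle\,du=\int_{t-s}^\infty\Gamma_\tau(z,z')\,d\tau.\qquad\square$$
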